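\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PM}{\operatorname{pm}}

\title{Optimal additive bounds for zero-sum Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\Gamma$ be a finite abelian group.
  We prove that the zero-sum Ramsey number of every $n$-vertex graph $G$ with $\exp(\Gamma)\mid e(G)$ satisfies $R(G,\Gamma)\le n+f(\Gamma)$, and that the corresponding statement holds for uniform hypergraphs.
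  This answers a question of Caro and confirms two conjectures of Colucci and D'Emidio.
  For large graphs we identify the optimal constant, for every $\Gamma$, as a quadratic analogue of the Davenport constant; it equals $2q-2$ when $\Gamma=\Z_q$ and $q$ is a prime power.
  Over $\Z_3$ we improve the bound $n+5$ of Chi and He to the sharp bound $n+4$ for every graph other than a triangle with at most three isolated vertices, and we determine all cases of equality with $n\ge7$.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey numbers were defined by Bialostocki and Dierker~\cite{BD} to carry the Erd\H{o}s--Ginzburg--Ziv theorem~\cite{EGZ} from sequences to graphs; the early results are surveyed in~\cite{CaroSurvey}.
Throughout, $\Gamma$ is a nontrivial finite abelian group with exponent $\exp(\Gamma)$.
Let $G$ be an $r$-uniform hypergraph with $\exp(\Gamma)\mid e(G)$.
Then $R(G,\Gamma)$ denotes the smallest $N$ for which, however the edges of the complete $r$-uniform hypergraph $K_N^{(r)}$ are weighted by elements of $\Gamma$, some copy of $G$ has total weight zero.
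Ramsey's theorem shows that this number exists, but for dense graphs the resulting bound is exponential in $n=|V(G)|$.

Much better bounds are known when $G$ is complete.
For $k\mid\binom n2$ and $n$ large in terms of $k$, Alon and Caro~\cite{AlonCaro} proved that
\begin{equation}\label{eq:alon-caro}
  R(K_n,\Z_k)\le n+O(k^3\log k),
\end{equation}
and that $R(K_n,\Z_k)\le n+2k-2$ if $k$ is an odd prime power.
Caro~\cite{CaroLinear} obtained an additive bound for complete hypergraphs over every group.
These results do not transfer to other targets, because a subgraph of a zero-sum graph need not be zero-sum.
The following problem is recorded in~\cite{ChiHe}.
For graphs over $\Z_p$ and over $\Z_k$, a positive answer was conjectured by Colucci and D'Emidio~\cite[Conjectures~26 and~27]{CD}.

\begin{problem}[Caro]\label{prob:caro}
  Is $R(G,\Gamma)-|V(G)|$ bounded in terms of $\Gamma$ alone, over all graphs $G$ with $|\Gamma|\mid e(G)$?
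  For $r$-uniform hypergraphs, is it bounded in terms of $\Gamma$ and $r$?
\end{problem}

To our knowledge, the answer was known only for two groups.
Over $\Z_2$, Alon and Caro~\cite{AlonCaro} proved the bound $n+2$ for graphs, and Wilson~\cite{Wilson} proved the bound $n+r$ for hypergraphs.
Over $\Z_3$, Chi and He~\cite{ChiHe} recently settled a problem of Caro and Mifsud~\cite{CaroMifsud} by showing that $R(G,\Z_3)\le n+5$ for graphs with $n\ge6$.
They obtained $n+4$ when $G$ has an induced $P_4$ or $2K_2$, and the same bound for all large $n$ can be extracted from their twin reduction.
For larger groups, the known linear and additive bounds concern sparse or structured graphs: forests~\cite{CD}, graphs of bounded degree~\cite{KLMS} or degeneracy~\cite{Shapiro}, graphs with a large $2$-packing~\cite{HS}, and families such as cycles and complete bipartite graphs~\cite{ChiHeCycles,WW}.

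We answer both parts of Problem~\ref{prob:caro} affirmatively and find the best constant for large graphs.
Let $d_r(\Gamma)$ be the largest $m$ for which there is a function
\[
  P(X)=\sum_{S\subseteq X,\ 1\le|S|\le r}c(S),\qquad X\subseteq\{1,\ldots,m\},
\]
with coefficients $c(S)\in\Gamma$, that is nonzero for every nonempty $X$.
This number is finite by Lemma~\ref{lem:davenport}, and $d_1(\Gamma)+1$ is the Davenport constant $D(\Gamma)$.
For cyclic groups, $d_r(\Z_k)$ is the largest number of variables whose OR is represented modulo $k$ in degree at most $r$, in the sense of Barrington, Beigel, and Rudich~\cite{BBR}.

\begin{theorem}\label{thm:main}
  For every $\Gamma$ and $r\ge2$ there is $N_0$ such that every $n$-vertex $r$-uniform hypergraph $G$ with $\exp(\Gamma)\mid e(G)$ satisfies
  \[
    R(G,\Gamma)\le\max\{n+d_r(\Gamma),\,N_0\}.
  \]
  If no prime smaller than $r$ divides $|\Gamma|$, and in particular if $r=2$, then $R(K_n^{(r)},\Gamma)=n+d_r(\Gamma)$ for every multiple $n\ge N_0$ of $|\Gamma|\,r!$.
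\end{theorem}

\begin{corollary}\label{cor:main}
  Let $G$ be an $n$-vertex $r$-uniform hypergraph with $\exp(\Gamma)\mid e(G)$.
  \begin{enumerate}
    \item $R(G,\Gamma)\le n+f(\Gamma,r)$, where $f(\Gamma,r)$ depends only on $\Gamma$ and $r$.
    \item If $\Gamma$ is a $p$-group and $n\ge N_0$, then $R(G,\Gamma)\le n+r(D(\Gamma)-1)$.
          For graphs over $\Z_q$, with $q$ a prime power, this is the sharp bound $n+2q-2$.
    \item If $r=2$, $\Gamma=\Z_k$, and $n\ge N_0$, then $R(G,\Z_k)\le n+O(k^3\log k)$.
  \end{enumerate}
\end{corollary}

Our $N_0$ comes from repeated use of Ramsey's theorem and is very large.
We do not claim that $d_r(\Gamma)$ is optimal when a prime smaller than $r$ divides $|\Gamma|$.
Some threshold is necessary, since $R(K_3,\Z_3)=11$~\cite{CG}.
Our second theorem shows that over $\Z_3$ the triangle is the only obstruction.

\begin{theorem}\label{thm:three}
  Let $G$ be an $n$-vertex graph with $3\mid e(G)$.
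  If $G\cong K_3\cup(n-3)K_1$, then $R(G,\Z_3)=\max\{11,n\}$.
  Otherwise,
  \[
    R(G,\Z_3)\le n+4,
  \]
  and for $n\ge7$ equality holds if and only if $G\cong K_n$ and either $3\mid n$ or $n=7$.
\end{theorem}

The proof of Theorem~\ref{thm:main} treats the weight of a copy as a function of degree $r$ on all maps from $V(G)$ to the host, injective or not.
It has three steps.
First, for each prime $p$ dividing $|\Gamma|$, we find many disjoint switches that can each cancel the $p$-component of the weight.
These switches may need far more than $d_r(\Gamma)$ unused host vertices.
Second, we show that $d_r(\Gamma)$ unused vertices can simulate any bounded number of them.
Third, we combine the switches for different primes by the Chinese remainder theorem.
Theorem~\ref{thm:three} is proved separately, by combining the rectangles of Chi and He with the computation of one coefficient in the square of the weight.

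Section~\ref{sec:prelim} collects facts about functions of low degree.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:cor} deduces Corollary~\ref{cor:main}.
Section~\ref{sec:three} proves Theorem~\ref{thm:three}.

\section{Preliminaries}\label{sec:prelim}

Put $[m]=\{1,\ldots,m\}$.
For finite sets $V$ and $W$, let $W^V$ be the set of all maps $V\to W$.
The union of two maps with disjoint domains is written $\alpha\cup\eta$.
A function from $W^V$ to an abelian group is \emph{$j$-local} if it has the form $\sigma\mapsto f(\sigma|_A)$ with $|A|\le j$.
It has \emph{degree at most $j$} if it is a sum of $j$-local functions.
Taking $W=\{0,1\}$, we apply these terms to functions on the subsets of a finite set.
Every such function $P$ has a unique expansion
\begin{equation}\label{eq:mobius}
  P(X)=\sum_{S\subseteq X}c(S),\qquad\text{where }c(S)=\sum_{J\subseteq S}(-1)^{|S\setminus J|}P(J),
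\end{equation}
and $P$ has degree at most $j$ exactly when $c(S)=0$ for all $|S|>j$.

Let $\Pi$ be the set of primes dividing $|\Gamma|$, and let $\Gamma=\bigoplus_{p\in\Pi}\Gamma_p$ be the primary decomposition.
If $\Gamma_p=\bigoplus_i\Z_{q_i}$, set $\delta_p=\sum_i(q_i-1)$.
For a positive integer $k$, let $k_p$ be the largest power of $p$ dividing $k$.

We use Ramsey's theorem in the following form.
If the subsets of size at most $j$ of a sufficiently large set are colored with a fixed number of colors, then there is a \emph{homogeneous} set of any prescribed size, that is, one in which the color of a subset depends only on its size.

\begin{lemma}\label{lem:period}
  Let $k,j\ge1$, let $Q=k\cdot j!$, and let $0\le s\le j$.
  If $x\equiv y\pmod{Q_p}$, then $\binom xs\equiv\binom ys\pmod{k_p}$.
  Consequently, if $x\equiv y\pmod Q$, then $\binom xs\equiv\binom ys\pmod k$.
\end{lemma}

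\begin{proof}
  For $1\le i\le j$, the integer $\binom{Q_p}i=\frac{Q_p}i\binom{Q_p-1}{i-1}$ is divisible by $k_p$.
  Now use Vandermonde's identity $\binom{x+Q_p}s=\sum_i\binom{Q_p}i\binom x{s-i}$, which holds for all integers $x$.
\end{proof}

The next lemma is a standard device of the polynomial method; compare~\cite{AFK,BS}.

\begin{lemma}\label{lem:indicator}
  If $F:W^V\to\Gamma_p$ has degree at most $r$, then the $\F_p$-valued indicator of the event $F=0$ has degree at most $r\delta_p$.
\end{lemma}

\begin{proof}
  The indicator is a product over the cyclic summands, so we may assume that $\Gamma_p=\Z_q$.
  Lift $F$ to a sum $x=\sum_ix_i$ of $r$-local functions with nonnegative integer values, and consider $\sum_{s=0}^{q-1}(-1)^s\binom xs$.
  Since $(1+t)^q=1+t^q$ in $\F_p[t]$, its value modulo $p$ depends only on $x$ modulo $q$.
  It equals $1$ for $x=0$ and $0$ for $0<x<q$, so it is the indicator.
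  By Vandermonde's identity, $\binom xs$ is a sum of products $\prod_i\binom{x_i}{s_i}$ with $\sum_is_i=s$, and each of them is $rs$-local.
\end{proof}

We now record the properties of $d_r(\Gamma)$ that we need.
For $r=1$, part~(iii) is Olson's theorem $D(\Gamma_p)=\delta_p+1$~\cite{Olson}.

\begin{lemma}\label{lem:davenport}
  For every $r\ge1$, the following hold.
  \begin{enumerate}
    \item The number $d_r(\Gamma)$ is finite.
    \item If $P:2^U\to\Gamma$ has degree at most $r$ and has a zero, then it has a zero of size at most $d_r(\Gamma)$.
    \item We have $r\delta_p\le d_r(\Gamma)$ for every $p\in\Pi$, with equality if $\Gamma=\Gamma_p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(i), let $P:2^{[m]}\to\Gamma$ have degree at most $r$, with $P(\emptyset)=0$, and color each set of size at most $r$ by its coefficient.
  If $m$ is large, there is a homogeneous set $X$ of size $|\Gamma|\,r!$, and $P(X)=0$ by Lemma~\ref{lem:period}.

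  For~(ii), let $I$ be a minimal zero.
  The function $X\mapsto P(I\setminus X)$ on $2^I$ has degree at most $r$ and vanishes only at $\emptyset$.
  Hence $|I|\le d_r(\Gamma)$.

  For~(iii), let $g_1,\ldots,g_{\delta_p}$ list a generator of each summand $\Z_{q_i}$ of $\Gamma_p$ exactly $q_i-1$ times, and partition $[r\delta_p]$ into $r$-sets $E_1,\ldots,E_{\delta_p}$.
  The function $X\mapsto\sum_{l:\,X\cap E_l\ne\emptyset}g_l$ has degree at most $r$ and vanishes only at $\emptyset$.
  Conversely, suppose that $P:2^{[m]}\to\Gamma_p$ has these two properties.
  The indicator of $P=0$ has coefficient $\pm1$ at $[m]$, so Lemma~\ref{lem:indicator} gives $m\le r\delta_p$.
\end{proof}

The last lemma of this section combines solutions for different primes.

\begin{lemma}\label{lem:glue}
  There is $T=T(\Gamma,r)$ with the following property.
  Let $P:2^{\Pi\times[T]}\to\Gamma$ have degree at most $r$.
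  If the $p$-component of $P(\{(p,i)\})$ is zero for all $p\in\Pi$ and $i\in[T]$, then $P$ has a zero.
\end{lemma}

\begin{proof}
  Let $Q=|\Gamma|\,r!$.
  For $j\le r$, color $\{i_1<\cdots<i_j\}\subseteq[T]$ by the list of coefficients $c(\{(p_1,i_1),\ldots,(p_j,i_j)\})$, indexed by $(p_1,\ldots,p_j)\in\Pi^j$.
  For large $T$ there is a homogeneous set of size $|\Pi|Q$.
  Cut it into consecutive blocks $Z_p$ of size $Q$, and put $Y_p=\{p\}\times Z_p$.
  For $S\subseteq\bigcup_pY_p$, the coefficient $c(S)$ depends only on the vector $\mathbf s=(|S\cap Y_p|)_{p\in\Pi}$.
  Thus, for $X\subseteq\bigcup_pY_p$,
  \[
    P(X)=\sum_{\mathbf s:\ \sum s_p\le r}c_{\mathbf s}\prod_{p\in\Pi}\binom{|X\cap Y_p|}{s_p}.
  \]
  Choose $X$ so that each $|X\cap Y_p|$ is congruent to $1$ modulo $Q_p$ and to $0$ modulo $Q/Q_p$.
  For fixed $p$, the intersection sizes of $X$ agree modulo $Q_p$ with those of a singleton in $Y_p$.
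  By Lemma~\ref{lem:period}, the $p$-component of $P(X)$ is therefore zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The upper bound}\label{sec:upper}

Fix $\Gamma$ and $r$, and write $d=d_r(\Gamma)$.
By Lemma~\ref{lem:davenport}, $d\ge r$.
All constants in this section may depend on $\Gamma$ and $r$.
We prove the following statement, in which the hypergraph no longer appears.

\begin{theorem}\label{thm:injective}
  There is $m_0$ with the following property.
  Let $|W|\ge|V|+d$, and let $F:W^V\to\Gamma$ have degree at most $r$.
  If $F$ vanishes on $M^V$ for some $M\subseteq W$ with $|M|\ge m_0$, then $F$ vanishes at some injection $V\to W$.
\end{theorem}

To deduce the upper bound we start, as Alon and Caro~\cite{AlonCaro} did for complete graphs, from a monochromatic set.
Choose $N_0$ so that every $\Gamma$-weighting of $K_{N_0}^{(r)}$ is constant on the edges inside some $m_0$-set.
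Let $w$ weight the $r$-subsets of a set $W$ of size $\max\{n+d,N_0\}$, and let $M$ be such an $m_0$-set.
Since $\exp(\Gamma)\mid e(G)$, subtracting a constant from $w$ changes the weight of no copy of $G$.
We may therefore assume that $w=0$ inside $M$.
Extend $w$ by zero to sets of size less than $r$, and put
\[
  F(\sigma)=\sum_{e\in E(G)}w(\sigma(e)),\qquad\sigma\in W^{V(G)}.
\]
Theorem~\ref{thm:injective} gives an injective zero of $F$, which is a zero-sum copy of $G$.

\subsection{Reduction to disjoint boxes}

The switches we use are higher-order versions of the rectangles in~\cite{ChiHe}.

\begin{definition}
  A \emph{$j$-box} in $W^V$ is a triple $(A,a,b)$, where $A$ is a $j$-subset of $V$ and $a,b\in W^A$.
  Its \emph{domain} is $A$, its \emph{range} is $a(A)\cup b(A)$, and its \emph{corners} are the maps $b|_J\cup a|_{A\setminus J}$ for $J\subseteq A$.
  It is \emph{proper} if its range has size $2j$.
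  Two boxes are \emph{disjoint} if they have disjoint domains and disjoint ranges.
  In particular, the empty box is proper and disjoint from itself.
\end{definition}

For $\Psi$ of degree at most $j$, the \emph{value} of a $j$-box is
\[
  \Delta_\Psi(A,a,b)=\sum_{J\subseteq A}(-1)^{|J|}\,\Psi\bigl(b|_J\cup a|_{A\setminus J}\cup\rho\bigr),\qquad\rho\in W^{V\setminus A}.
\]
If $\Psi(\sigma)=\sum_{|A'|\le j}f_{A'}(\sigma|_{A'})$, then only $f_A$ contributes to this sum.
Hence the value does not depend on $\rho$.
So if the value is nonzero, then for every $\rho$ some corner makes $\Psi$ nonzero.

Call a function on $W^V$ \emph{diagonal} if it is a sum of terms $f(\sigma|_A)$, where $|A|\le d$ and $f$ vanishes at every injection $A\to W$.
The next lemma lowers the degree, modulo diagonal functions, until many disjoint boxes of nonzero value appear.
It is related in spirit to the degree lower bounds for the pigeonhole principle in~\cite{BCEIP,Razborov}.

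\begin{lemma}\label{lem:boxes}
  For every $T\ge1$ there is $C$ with the following property.
  Let $M\subseteq W$ with $|M|>C$.
  For each $p\in\Pi$, let $\Phi_p:W^V\to\F_p$ have degree at most $d$ and equal $1$ on $M^V$.
  Then there are sets $K\subseteq V$ and $B_0\subseteq W$ with $|B_0|\le C$, and an injection $\kappa:K\to B_0$, such that the following hold with $V'=V\setminus K$ and $W'=W\setminus B_0$.
  \begin{enumerate}
    \item For each $p$, there are a function $\Psi_p$ of degree at most $j_p$, where $0\le j_p\le d$, and a diagonal function $\Theta_p$ such that
          \[
            \Phi_p(\kappa\cup\sigma)=\Psi_p(\sigma)+\Theta_p(\sigma)\qquad\text{for all }\sigma\in(W')^{V'}.
          \]
    \item There are pairwise disjoint proper boxes $\mathcal B_{p,i}$ in $(W')^{V'}$, for $(p,i)\in\Pi\times[T]$, such that $\mathcal B_{p,i}$ is a $j_p$-box with $\Delta_{\Psi_p}(\mathcal B_{p,i})\ne0$.
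  \end{enumerate}
\end{lemma}

\begin{proof}
  We proceed in rounds, maintaining~(i) and the condition
  \begin{equation}\label{eq:invariant}
    \Psi_p=1\text{ on }(M\setminus B_0)^{V'}\qquad\text{for all }p\in\Pi.
  \end{equation}
  Start with $K=B_0=\emptyset$, $\Psi_p=\Phi_p$, $\Theta_p=0$, and $j_p=d$.
  Each round will lower $\sum_pj_p$ by one and add at most $3|\Pi|Td+d$ elements to $B_0$.
  Thus $C=|\Pi|d(3|\Pi|Td+d)$ bounds $|B_0|$ throughout, and $M$ has room for all the choices below.

  In each round, try to choose the boxes in~(ii) greedily, and stop if this succeeds.
  Otherwise the choice fails at some prime $p$.
  Put $j=j_p$.
  We have $j\ge1$, since for $j=0$ the empty box has value $1$ by~\eqref{eq:invariant} and is always available.
  Let $K_1$ and $B_1$ be the unions of the domains and of the ranges of the boxes already chosen in this round.
  Then $|K_1|\le|\Pi|Td$ and $|B_1|\le2|\Pi|Td$, and $\Delta_{\Psi_p}$ vanishes on every proper $j$-box that avoids $K_1$ and $B_1$.

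  Choose an injection $\kappa_1:K_1\to M\setminus(B_0\cup B_1)$ and a $j$-set $S\subseteq M$ disjoint from $B_0\cup B_1\cup\kappa_1(K_1)$.
  For $\sigma\in(W')^{V'\setminus K_1}$, write
  \[
    \Psi_p(\kappa_1\cup\sigma)=\sum_{A\subseteq V'\setminus K_1,\ |A|\le j}f_A(\sigma|_A).
  \]
  For each $j$-set $A\subseteq V'\setminus K_1$, fix a bijection $b_A:A\to S$, and for $a\in(W')^A$ put
  \[
    g_A(a)=\Delta_{\Psi_p}(A,a,b_A)=\sum_{J\subseteq A}(-1)^{|J|}f_A\bigl(b_A|_J\cup a|_{A\setminus J}\bigr).
  \]
  These functions have three properties.
  First, $f_A-g_A$ has degree at most $j-1$.
  Second, $g_A(a)=0$ if $a(A)\subseteq M\setminus B_0$, by~\eqref{eq:invariant} and because $j\ge1$.
  Third, $g_A(a)=0$ if $a$ is injective and avoids $B_1\cup S$, since the box is then proper and avoids $K_1$ and $B_1$.

  Now replace $K$, $\kappa$, and $B_0$ by $K\cup K_1$, $\kappa\cup\kappa_1$, and $B_0\cup B_1\cup\kappa_1(K_1)\cup S$.
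  For every $q\in\Pi$, substitute $\kappa_1$ into $\Psi_q$ and $\Theta_q$, and restrict them to the new set $(W')^{V'}$.
  This preserves~\eqref{eq:invariant}, because $\kappa_1$ takes values in the old set $M\setminus B_0$.
  Each $\Theta_q$ remains diagonal, because $\kappa_1$ is injective and its image is disjoint from the new $W'$.
  Finally, subtract $\sum_Ag_A(\sigma|_A)$ from $\Psi_p$ and add it to $\Theta_p$.
  The three properties show, respectively, that $\Psi_p$ now has degree at most $j-1$, that~\eqref{eq:invariant} still holds, and that $\Theta_p$ is diagonal.
  Decreasing $j_p$ by one completes the round.
\end{proof}

\subsection{Simulating additional host vertices}

To use these boxes, we must keep the rest of $V$ away from $B_0$ and from the ranges of the boxes.
With only $d$ spare vertices, there may be no injection that does so.
The next lemma supplies a map that does so and behaves like an injection for the functions concerned.
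Let $\Lambda=\bigoplus_{p\in\Pi}\F_p$.

\begin{lemma}\label{lem:chains}
  For every $L$ there is $n_1$ with the following property.
  Let $|V|\ge n_1$ and $|W|=|V|+d$, and let $A\subseteq V$ and $B\subseteq W$ satisfy $|A|\le|B|\le L$.
  Let $F:W^V\to\Gamma$ have degree at most $r$, and let $\Theta:W^V\to\Lambda$ have degree at most $d$.
  Suppose that $F\ne0$ and $\Theta=0$ at every injection.
  Then there is a map $\eta:V\setminus A\to W\setminus B$, not necessarily injective, such that
  \[
    F(\alpha\cup\eta)\ne0\quad\text{and}\quad\Theta(\alpha\cup\eta)=0
  \]
  for every injection $\alpha:A\to B$.
\end{lemma}

\begin{proof}
  Put $k=|\Gamma||\Lambda|$, and fix a positive multiple $Q\ge L$ of $k\cdot d!$.
  Write $r_F=r$ and $r_\Theta=d$.
  Choose $U\subseteq V\setminus A$ with $|U|=|B|-|A|$, let $Y=V\setminus(A\cup U)$, and order $U$ and $Y$ linearly.
  Since $|W\setminus B|=|Y|+d$, we can list the elements of $W\setminus B$ as $\bar y$, for $y\in Y$, and $t_1,\ldots,t_d$.
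  For a bijection $\beta:A\cup U\to B$, let $\pi_\beta:V\to W$ extend $\beta$ by $y\mapsto\bar y$.
  This is an injection that misses exactly $t_1,\ldots,t_d$.

  A \emph{move} $v\to z$ consists of a source $v\in U\cup Y$ and a target $z\in W\setminus B$.
  We only consider sets $\tau$ of moves with distinct sources.
  Let $\pi_\beta[\tau]$ be obtained from $\pi_\beta$ by sending each source in $\tau$ to its target.
  For $H\in\{F,\Theta\}$, expansion~\eqref{eq:mobius} gives
  \begin{equation}\label{eq:moves}
    H(\pi_\beta[\tau])=\sum_{\nu\subseteq\tau,\ |\nu|\le r_H}c_{H,\beta}(\nu),
  \end{equation}
  with coefficients that do not depend on $\tau$.

  The \emph{support} of $\nu$ is the set of $y\in Y$ such that $y$ is a source or $\bar y$ is a target in $\nu$.
  Call two sets of at most $d$ moves \emph{similar} if an increasing bijection between their supports, together with the identity on $U$ and on $\{t_1,\ldots,t_d\}$, carries one to the other.
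  Color each subset of $Y$ of size at most $2d$ by the list of coefficients $c_{H,\beta}(\nu)$ of the sets $\nu$ with that support, indexed by $H$, $\beta$, and the similarity class.
  The number of colors is bounded in terms of $L$, $\Gamma$, and $r$.
  If $n_1$ is large, there is therefore a homogeneous set $Y_0\subseteq Y$ of size $d(d+Q)$.
  Similar sets supported in $Y_0$ have equal coefficients, for every $H$ and $\beta$.

  Arrange $Y_0$ as an array $(y_{i,j})$ with rows $i\in[d+Q]$ and columns $j\in[d]$, so that each column is increasing and precedes the next column.
  For $h\in\{d,d+Q\}$ and $I=\{u_1<\cdots<u_s\}\subseteq U$ with $s\le h$, let $\tau(h,I)$ consist of the following moves, each of which is said to lie in row $i$:
  \[
    \begin{array}{lll}
      \text{level }0: & u_i\to\bar y_{i,1}         & (i\le s),           \\[2pt]
      \text{level }j: & y_{i,j}\to\bar y_{i,j+1}   & (i\le h,\ 1\le j<d), \\[2pt]
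      \text{level }d: & y_{i,d}\to t_{\min\{i,d\}} & (i\le h).
    \end{array}
  \]
  For $h=d$, each row is shifted towards its own unused vertex $t_i$, and the elements of $I$ enter places vacated in the first column.
  Hence $\pi_\beta[\tau(d,I)]$ is an injection whenever $|I|\le d$.

  \begin{claim}\label{clm:polynomial}
    For each $H$ and $\beta$, the function $P(I)=H(\pi_\beta[\tau(d+Q,I)])$ on $2^U$ has degree at most $r_H$.
    Moreover, $P(I)=H(\pi_\beta[\tau(d,I)])$ whenever $|I|\le d$.
  \end{claim}

  \begin{proof}
    A set $\nu\subseteq\tau(h,I)$ with $|\nu|\le r_H\le d$ misses one of the $d+1$ levels.
    Let $\ell$ be the first level it misses, and let $\nu^-$ and $\nu^+$ be its parts at levels below and above $\ell$.
    The \emph{shape} of a part is a list with one entry for each row that the part meets, in increasing order.
    The entry records the levels used in that row, the source if level $0$ is used, and the target if level $d$ is used.
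    It does not record the number of the row.

    The support of $\nu^-$ lies in columns at most $\ell$, and that of $\nu^+$ lies in columns greater than $\ell$.
    Thus the first support entirely precedes the second, and the two shapes determine the similarity class of $\nu$.
    Group the terms of~\eqref{eq:moves} by $\ell$ and the two shapes.
    As the two parts can be chosen independently, each group contributes $N^-N^+\gamma$.
    Here $\gamma$ is a coefficient independent of $h$ and $I$, and $N^\pm$ is the number of subsets of $\tau(h,I)$ with the shape of $\nu^\pm$.

    The part $\nu^+$ does not use level $0$, so $N^+$ does not depend on $I$.
    The rows $d,\ldots,h$ all end at $t_d$.
    Splitting according to the number $e$ of these rows that are used, we obtain
    \begin{equation}\label{eq:right}
      N^+=\sum_{e=0}^{d}a_e\binom{h-d+1}{e},
    \end{equation}
    where the integers $a_e$ depend only on the shape.

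    The part $\nu^-$ does not use level $d$.
    Let $v_1<\cdots<v_m$ be the sources recorded in its shape, and let $e_0,\ldots,e_m$ be the numbers of other entries before, between, and after theirs.
    Then $m+e_0+\cdots+e_m\le r_H$.
    If $v_i\in I$, then the move with source $v_i$ lies in row $|I\cap(-\infty,v_i]|$.
    With $v_0=-\infty$, it follows that
    \begin{equation}\label{eq:left}
      N^-=\prod_{i=1}^{m}\mathbf 1[v_i\in I]\cdot\prod_{i=0}^{m-1}\binom{|I\cap(v_i,v_{i+1})|}{e_i}\cdot\binom{h-|I\cap(-\infty,v_m]|}{e_m}.
    \end{equation}
    For fixed $Z\subseteq U$, the integer-valued functions $\binom{|I\cap Z|}{e}$ and
    \[
      \binom{h-|I\cap Z|}{e}=\sum_{i=0}^e\binom{h-|Z|}{e-i}\binom{|Z\setminus I|}{i}
    \]
    have degree at most $e$ in $I$.
    So $N^-$ has degree at most $r_H$, which proves the first assertion.
    By Lemma~\ref{lem:period}, replacing $h=d$ by $h=d+Q$ changes neither~\eqref{eq:right} nor~\eqref{eq:left} modulo $k$.
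    This proves the second assertion.
  \end{proof}

  For $H=F$, Claim~\ref{clm:polynomial} shows that $P$ has no zero of size at most $d$.
  Hence $P(U)\ne0$ by Lemma~\ref{lem:davenport}(ii).
  For $H=\Theta$, the function $P$ has degree at most $d$ and vanishes on all sets of size at most $d$.
  All its coefficients in~\eqref{eq:mobius} then vanish, so $P(U)=0$.

  Let $\eta$ be the restriction of $\pi_\beta[\tau(d+Q,U)]$ to $V\setminus A$.
  Every element of $U$ has been moved, so $\eta$ avoids $B$ and does not depend on $\beta$.
  Every injection $\alpha:A\to B$ extends to some $\beta$, and then $\alpha\cup\eta=\pi_\beta[\tau(d+Q,U)]$.
  The lemma follows.
\end{proof}

\subsection{Finding an injective zero}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
  Take $T$ from Lemma~\ref{lem:glue}, then $C$ from Lemma~\ref{lem:boxes}, and then $n_1$ from Lemma~\ref{lem:chains} with $L=C+2|\Pi|Td$.
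  Put $m_0=\max\{C+1,n_1\}$.
  If $|V|\le|M|$, any injection into $M$ is a zero.
  So assume that $|V|>|M|$, and delete elements of $W\setminus M$ until $|W|=|V|+d$.
  Suppose for a contradiction that $F$ has no injective zero.

  Let $\Phi_p:W^V\to\F_p$ be the indicator of the event that the $p$-component of $F$ is zero.
  It equals $1$ on $M^V$, and it has degree at most $r\delta_p\le d$ by Lemmas~\ref{lem:indicator} and~\ref{lem:davenport}.
  Apply Lemma~\ref{lem:boxes}.
  Let $A$ be the union of $K$ and the domains of the boxes, and let $B$ be the union of $B_0$ and their ranges.
  Then $|A|\le|B|\le L$.
  Extend each term of $\Theta_p$ to $W^V$ by letting it be zero when one of its arguments lies in $B_0$.
  The function $\Theta=(\Theta_p)_{p\in\Pi}$ has degree at most $d$ and vanishes at every injection, so Lemma~\ref{lem:chains} provides a map $\eta$.

  Any choice of one corner from each box, together with $\kappa$, defines an injection $\alpha:A\to B$.
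  The map $\alpha\cup\eta$ extends $\kappa$ and sends $V'$ into $W'$.
  For all these $\alpha$ and all $p$, we therefore have
  \begin{equation}\label{eq:corners}
    F(\alpha\cup\eta)\ne0\qquad\text{and}\qquad\Phi_p(\alpha\cup\eta)=\Psi_p\bigl((\alpha\cup\eta)|_{V'}\bigr).
  \end{equation}
  Fix an initial corner in every box.
  Since $\Delta_{\Psi_p}(\mathcal B_{p,i})\ne0$, the box $\mathcal B_{p,i}$ has a corner that makes $\Psi_p$ nonzero when all other boxes are at their initial corners and $V\setminus A$ is mapped by $\eta$.
  Fix one such corner and call it \emph{active}; it may coincide with the initial corner.

  For $X\subseteq\Pi\times[T]$, let $\alpha_X$ use the active corner in the boxes indexed by $X$ and the initial corner in the others.
  The function $P(X)=F(\alpha_X\cup\eta)$ has degree at most $r$, since each element of $V$ lies in the domain of at most one box.
  By the equality in~\eqref{eq:corners}, the $p$-component of $P(\{(p,i)\})$ is zero for all $p$ and $i$.
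  Lemma~\ref{lem:glue} now gives a zero of $P$, contrary to the inequality in~\eqref{eq:corners}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The lower bound}\label{sec:lower}

Suppose that no prime smaller than $r$ divides $|\Gamma|$, and let $n$ be a positive multiple of $|\Gamma|\,r!$.
By Lemma~\ref{lem:period}, $|\Gamma|$ divides $\binom nr$, and for $1\le s\le r$,
\[
  \lambda_s:=\binom{n-s}{r-s}\equiv\binom{-s}{r-s}=(-1)^{r-s}\binom{r-1}{s-1}\pmod{|\Gamma|}.
\]
The last number divides $(r-1)!$, so $\lambda_s$ is invertible modulo $|\Gamma|$.

Let $d=d_r(\Gamma)$, and let $P:2^{[d]}\to\Gamma$ be a function of degree at most $r$, with coefficients $c(S)$, that vanishes only at $\emptyset$.
Weight the $r$-subsets of $[n+d-1]$ by
\[
  w(e)=\sum_{\emptyset\ne S\subseteq e\cap[d]}\lambda_{|S|}^{-1}\,c(S).
\]
Each $s$-subset of an $n$-set $X$ lies in exactly $\lambda_s$ edges inside $X$.
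Hence the copy of $K_n^{(r)}$ on $X$ has weight $P(X\cap[d])$.
This is nonzero, because $X$ omits only $d-1$ vertices and so meets $[d]$.
Thus $R(K_n^{(r)},\Gamma)\ge n+d$, which matches the upper bound when $n\ge N_0$.
\qed

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

Part~(i) holds with $f(\Gamma,r)=\max\{d_r(\Gamma),N_0\}$.
For a $p$-group, Lemma~\ref{lem:davenport}(iii) gives $d_r(\Gamma)=r\delta_p=r(D(\Gamma)-1)$, which proves~(ii).
Finally, Theorem~\ref{thm:main} shows that $d_2(\Z_k)=R(K_m,\Z_k)-m$ for all large multiples $m$ of $2k$.
By~\eqref{eq:alon-caro}, this is $O(k^3\log k)$, and~(iii) follows.
\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We use the known values for complete graphs.
They are due to Chung and Graham~\cite{CG}, Harborth and Piepmeyer~\cite{HP94,HP96}, Caro~\cite{Caro97}, and Chi, He, and Ma~\cite{CHM}, and are collected in~\cite[Corollary~1.4]{CHM}:
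\begin{equation}\label{eq:complete}
  R(K_m,\Z_3)=
  \begin{cases}
    11,  & \text{if }m\in\{3,7\},                                 \\
    m+4, & \text{if }m\ge6\text{ and }3\mid m,                    \\
    m+3, & \text{if }m\ge4,\ m\equiv1\pmod3,\text{ and }m\ne7.
  \end{cases}
\end{equation}

\subsection{Weightings without two disjoint nonzero rectangles}

Let $w$ be a $\Z_3$-weighting of the complete graph on $W$.
As in~\cite{ChiHe}, a \emph{rectangle} $(a,b;u,v)$ consists of four distinct vertices and has value
\[
  \Delta_w(a,b;u,v)=w(au)+w(bv)-w(av)-w(bu).
\]
Call a vertex set \emph{flat} if all its rectangles have value zero.
Call a weighting \emph{affine} if it has the form $w(uv)=\phi_u+\phi_v$.
Subtracting an affine weighting changes the value of no rectangle.
Conversely, $w$ is affine on every flat set with at least four vertices~\cite[Lemma~4.2]{ChiHeCycles}.
Indeed, on such a set $\phi_u=\frac12\bigl(w(ux)+w(uy)-w(xy)\bigr)$ does not depend on $x$ and $y$, and $\phi_u+\phi_v=w(uv)$.

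The following lemma refines~\cite[Lemma~2.4]{ChiHe}.
Its proof builds on the intersection argument given there.

\begin{lemma}\label{lem:structure}
  If $|W|\ge9$ and $w$ has no two disjoint nonzero rectangles, then $w$ is the sum of an affine weighting and a weighting whose nonzero edges pairwise intersect.
\end{lemma}

\begin{proof}
  We may assume that there is a nonzero rectangle.
  Its complement is flat.
  Let $U$ be a largest flat set, so that $|U|\ge5$, and put $X=W\setminus U$.
  If $|U|=5$, we take $U$ to be the complement of that rectangle, so that $X$ is a $4$-set that is not flat.
  After subtracting an affine weighting, we have $w=0$ inside $U$.
  If $|X|\le1$, we are done, so let $|X|\ge2$.

  For $x\in X$, let $D_x$ be the graph on $U$ formed by the pairs $uv$ with $w(xu)\ne w(xv)$.
  By the maximality of $U$, the function $u\mapsto w(xu)$ is not constant on $U$, so $D_x$ has no isolated vertex.
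  If $uv\in D_x$, then $(x,a;u,v)$ is nonzero for every $a\in U\setminus\{u,v\}$.

  We claim that, for $x\ne y$, every edge of $D_x$ meets every edge of $D_y$.
  Suppose that $uv\in D_x$ and $u'v'\in D_y$ are disjoint.
  If $|U|\ge6$, we obtain two disjoint nonzero rectangles.
  So $U=\{a,u,v,u',v'\}$ and $|X|=4$.
  The set $(X\setminus\{y\})\cup\{u,v\}$ avoids $(y,a;u',v')$ and is therefore flat.
  Hence $uv\in D_q$ for every $q\in X\setminus\{y\}$.
  For each such $q$, the set $(X\setminus\{q\})\cup\{u'\}$ avoids $(q,a;u,v)$ and is flat as well.
  Every rectangle on $X$ thus has, up to sign, the value
  \[
    \Delta_w(y,q_1;q_2,q_3)=\Delta_w(y,q_1;q_2,u')+\Delta_w(y,q_1;u',q_3)=0.
  \]
  This contradicts the choice of $X$ and proves the claim.

  Fix distinct $x,y\in X$ and an edge $ab\in D_x$.
  By the claim, $u\mapsto w(yu)$ is constant on $U\setminus\{a,b\}$.
  So one of $a,b$, say $a$, is adjacent in $D_y$ to this entire set, which has at least three vertices.
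  Every edge of $D_x$ must then contain $a$, so $D_x$ is the spanning star with center $a$.
  By the claim again, every $D_z$ is this star.
  After subtracting another affine weighting, we may therefore assume that $w$ vanishes on every edge meeting $U\setminus\{a\}$.
  Take distinct $u_1,\ldots,u_4\in U\setminus\{a\}$.
  Two disjoint nonzero edges $z_1z_2$ and $z_3z_4$ would give the disjoint nonzero rectangles $(z_1,u_1;z_2,u_2)$ and $(z_3,u_3;z_4,u_4)$.
\end{proof}

\subsection{Finding a zero-sum copy}

For a $4$-set $A\subseteq V(G)$, let $\PM(A)$ be the number of perfect matchings of $G[A]$.

\medskip
\noindent\textbf{Case 1. Every $4$-set $A$ has $\PM(A)\in\{0,3\}$.}
\medskip

Any two disjoint edges of $G$ now span a $K_4$.
If there are two such edges, let $K$ be a largest clique, so that $|K|\ge4$.
An edge $xy$ with $x\notin K$ would force $x$ to be adjacent to all of $K$, so every edge lies inside $K$.
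If there are no two disjoint edges, then the edges form a triangle or a star, possibly empty.
Thus $G=J\cup qK_1$, where $J$ is a complete graph or a star, and $R(G,\Z_3)=\max\{R(J,\Z_3),n\}$.

Among any five elements of $\Z_3$, some three sum to zero~\cite{EGZ}.
Applying this repeatedly to $m+2$ edges at one vertex gives $R(K_{1,m},\Z_3)\le m+3$ for $3\mid m$.
Hence $R(G,\Z_3)\le n+2$ if $J$ is a star.
If $J$ is complete, all assertions of the theorem follow from~\eqref{eq:complete}.

\medskip
\noindent\textbf{Case 2. Some $4$-set $A_0$ has $\PM(A_0)\in\{1,2\}$.}
\medskip

If $n=4$, then $G=P_4$.
In any weighting of $K_8$, some weight occurs on at least ten edges.
These edges contain a $P_4$, since a graph with no $P_4$ is a disjoint union of stars and triangles.
So $R(P_4,\Z_3)\le8$.

Now let $n\ge5$.
Put $N=n+4$ if $n\le6$, and $N=n+3$ if $n\ge7$.
Then $N\ge9$, and it suffices to prove that $R(G,\Z_3)\le N$.
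Suppose that $|W|=N$ and that $w$ has no zero-sum copy of $G$.
The square of the weight of every copy is then $1$.

\begin{claim}\label{clm:rectangles}
  The weighting $w$ has no two disjoint nonzero rectangles.
\end{claim}

\begin{proof}
  Take eight distinct vertices $a_i,b_i\in W$, for $i\in[4]$, and write $\Delta_{ij}=\Delta_w(a_i,b_i;a_j,b_j)$.
  Put
  \[
    \xi_1=\Delta_{12}\Delta_{34},\qquad\xi_2=\Delta_{13}\Delta_{24},\qquad\xi_3=\Delta_{14}\Delta_{23}.
  \]
  We must show that $\xi_1=0$.
  For a tuple $\mathbf v=(v_1,\ldots,v_4)$ of distinct vertices of $G$, let $g_{ij}=\mathbf 1[v_iv_j\in E(G)]$ and
  \[
    \Omega(\mathbf v)=g_{12}g_{34}\xi_1+g_{13}g_{24}\xi_2+g_{14}g_{23}\xi_3.
  \]
  For $x\in\{0,1\}^4$, place $v_i$ at $a_i$ if $x_i=0$, and at $b_i$ if $x_i=1$.

  If $N=n+4$, fix the other vertices of $G$ on the remaining $n-4$ host vertices.
  The weight of the copy is a multilinear polynomial of degree at most two in $x$, in which $x_ix_j$ has coefficient $g_{ij}\Delta_{ij}$.
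  In its square, reduced by $x_i^2=x_i$, the monomial $x_1x_2x_3x_4$ has coefficient $2\Omega(\mathbf v)$.
  The square is constant, so $\Omega(\mathbf v)=0$.

  If $N=n+3$, place a fifth vertex $v_1'$ on whichever of $a_1,b_1$ is not used by $v_1$.
  Fix the other vertices on the remaining $n-5$ host vertices.
  The coefficient of $x_1x_j$ becomes $\bigl(g_{1j}-\mathbf 1[v_1'v_j\in E(G)]\bigr)\Delta_{1j}$, and the same computation gives $\Omega(v_1,v_2,v_3,v_4)=\Omega(v_1',v_2,v_3,v_4)$.
  The other three positions behave in the same way.
  Since $n\ge5$, any two tuples are connected by such replacements.

  In both situations $\Omega$ is constant.
  As $\mathbf v$ runs through the orderings of $A_0$, the vector of coefficients of $\xi_1,\xi_2,\xi_3$ runs through all permutations of $(1,0,0)$ or of $(1,1,0)$.
  Hence $\xi_1=\xi_2=\xi_3$, and $\Omega(\mathbf v)=\PM(\{v_1,\ldots,v_4\})\,\xi_1$ for every $\mathbf v$.
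  If $N=n+4$, taking $A_0$ gives $\xi_1=0$.

  Suppose finally that $n\ge7$ and $\xi_1\ne0$.
  Then $\PM(A)=\PM(A_0)\in\{1,2\}$ for every $4$-set $A$, so no vertex has three non-neighbors.
  Two nonadjacent vertices therefore have at least $n-4$ common neighbors, and with any two of these they form a set with $\PM=2$.
  Thus $\PM$ is always $2$, and no vertex has two non-neighbors.
  The nonedges of $G$ then form a matching.
  Since $n\ge7$, the graph $G$ contains a $K_4$, which has $\PM=3$, a contradiction.
\end{proof}

By Lemma~\ref{lem:structure}, we can write $w(xy)=\phi_x+\phi_y+w_0(xy)$, where the nonzero edges of $w_0$ form a triangle or a star, possibly empty.
Let $W'$ be obtained from $W$ by deleting the triangle or the center of the star, so that $|W'|\ge n$.
The weight of an embedding $\sigma$ is its $w_0$-weight plus
\[
  \sum_{v\in V(G)}\deg_G(v)\,\phi_{\sigma(v)}.
\]
If all degrees were divisible by three, or if $\phi$ were constant on some $n$ vertices of $W'$, there would be a zero-sum copy inside $W'$.
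Since the degrees sum to zero modulo three, we can therefore choose distinct $v,v'\in V(G)$ whose degrees are not divisible by three.
We can also choose $a,b\in W'$ with $\phi_a\ne\phi_b$.
Moving $v$ from $a$ to $b$ changes the weight by $\delta=\deg_G(v)(\phi_b-\phi_a)\ne0$, wherever the other vertices are placed.

It remains to find two embeddings of different weights that send $v$ to $a$ and avoid $b$.
Indeed, if their weights are $z_1\ne z_2$, then $\{z_1,z_2\}+\{0,\delta\}=\Z_3$, so some copy is zero-sum.

In the star case, $|W'\setminus\{a,b\}|\ge n$, so this set contains $a',b'$ with $\phi_{a'}\ne\phi_{b'}$.
Place $v'$ at $a'$ or at $b'$, and fix the other $n-2$ vertices in $W'\setminus\{a,b,a',b'\}$.
The two resulting weights differ.

In the triangle case, let $xy$ be an edge of the triangle, and take distinct $c,c'\in W'\setminus\{a,b\}$.
As $G[A_0]$ has a perfect matching, $G$ has an edge $uu'$ avoiding $v$.
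Place $u$ at $x$ or $c$, and place $u'$ at $y$ or $c'$.
Fix the other $n-3$ vertices outside $\{a,b,c,c',x,y\}$, which is possible because $N\ge n+3$.
The alternating sum of the four resulting weights is $\Delta_w(x,c;y,c')=w_0(xy)\ne0$, so two of them differ.

In each case we obtain a zero-sum copy of $G$.
This contradiction proves Theorem~\ref{thm:three}.
\qed

\begin{thebibliography}{99}

  \bibitem{AlonCaro}
  N.~Alon and Y.~Caro,
  On three zero-sum Ramsey-type problems,
  \emph{J. Graph Theory} \textbf{17} (1993), 177--192.

  \bibitem{AFK}
  N.~Alon, S.~Friedland, and G.~Kalai,
  Regular subgraphs of almost regular graphs,
  \emph{J. Combin. Theory Ser. B} \textbf{37} (1984), 79--91.

  \bibitem{BS}
  R.~C. Baker and W.~M. Schmidt,
  Diophantine problems in variables restricted to the values 0 and 1,
  \emph{J. Number Theory} \textbf{12} (1980), 460--486.

  \bibitem{BBR}
  D.~A.~M. Barrington, R.~Beigel, and S.~Rudich,
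  Representing Boolean functions as polynomials modulo composite numbers,
  \emph{Comput. Complexity} \textbf{4} (1994), 367--382.

  \bibitem{BCEIP}
  P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo, and T.~Pitassi,
  The relative complexity of NP search problems,
  \emph{J. Comput. System Sci.} \textbf{57} (1998), 3--19.

  \bibitem{BD}
  A.~Bialostocki and P.~Dierker,
  Zero sum Ramsey theorems,
  \emph{Congr. Numer.} \textbf{70} (1990), 119--130.

  \bibitem{CaroLinear}
  Y.~Caro,
  A linear upper bound in zero-sum Ramsey theory,
  \emph{Internat. J. Math. Math. Sci.} \textbf{17} (1994), 609--612.

  \bibitem{CaroSurvey}
  Y.~Caro,
  Zero-sum problems---a survey,
  \emph{Discrete Math.} \textbf{152} (1996), 93--113.

  \bibitem{Caro97}
  Y.~Caro,
  Binomial coefficients and zero-sum Ramsey numbers,
  \emph{J. Combin. Theory Ser. A} \textbf{80} (1997), 367--373.

  \bibitem{CaroMifsud}
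  Y.~Caro and X.~Mifsud,
  On zero-sum Ramsey numbers modulo 3,
  arXiv:2502.03864, 2025.

  \bibitem{ChiHeCycles}
  C.~Chi and J.~He,
  On zero-sum Ramsey numbers of cycles and wheels,
  arXiv:2605.14954, 2026.

  \bibitem{ChiHe}
  C.~Chi and J.~He,
  On a problem concerning $\Z_3$-Ramsey numbers,
  arXiv:2609.27788, 2026.

  \bibitem{CHM}
  C.~Chi, J.~He, and F.~Ma,
  A note on zero-sum Ramsey numbers of complete graphs,
  arXiv:2607.23954, 2026.

  \bibitem{CG}
  F.~R.~K. Chung and R.~L. Graham,
  Edge-colored complete graphs with precisely colored subgraphs,
  \emph{Combinatorica} \textbf{3} (1983), 315--324.

  \bibitem{CD}
  L.~Colucci and M.~D'Emidio,
  A linear upper bound on the zero-sum Ramsey number of forests in $\Z_p$,
  arXiv:2512.06229, 2025.

  \bibitem{EGZ}
  P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv,
  Theorem in additive number theory,
  \emph{Bull. Res. Council Israel} \textbf{10F} (1961), 41--43.

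  \bibitem{HP94}
  H.~Harborth and L.~Piepmeyer,
  The zero-sum Ramsey numbers $R(K_4,\Z_3)$ and $R(K_6,\Z_3)$,
  \emph{Congr. Numer.} \textbf{101} (1994), 51--54.

  \bibitem{HP96}
  H.~Harborth and L.~Piepmeyer,
  Zero-sum Ramsey numbers modulo 3,
  \emph{J. Combin. Theory Ser. A} \textbf{75} (1996), 145--147.

  \bibitem{HS}
  E.~Heath and A.~Simmons,
  A linear upper bound on the $\Z_p$-Ramsey number of graphs with sufficiently large $2$-packing,
  arXiv:2605.21817, 2026.

  \bibitem{KLMS}
  J.~Katz, X.~Lian, A.~Malekshahian, and A.~Shapiro,
  A linear upper bound for zero-sum Ramsey numbers of bounded degree graphs,
  arXiv:2512.17790, 2025.

  \bibitem{Olson}
  J.~E. Olson,
  A combinatorial problem on finite abelian groups, I,
  \emph{J. Number Theory} \textbf{1} (1969), 8--10.

  \bibitem{Razborov}
  A.~A. Razborov,
  Lower bounds for the polynomial calculus,
  \emph{Comput. Complexity} \textbf{7} (1998), 291--324.

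  \bibitem{Shapiro}
  A.~Shapiro,
  A linear upper bound on zero-sum Ramsey numbers of $d$-degenerate graphs in $\Z_p$,
  arXiv:2604.10864, 2026.

  \bibitem{WW}
  L.~Wang and G.~Wang,
  Zero-sum Ramsey numbers of forests, cycles and complete bipartite graphs,
  arXiv:2611.14160, 2026.

  \bibitem{Wilson}
  R.~M. Wilson,
  Incidence matrices and a zero-sum Ramsey-type problem,
  AMS Meeting 1001, Evanston, abstract 1001-05-343.
  See also R.~M. Wilson and T.~W.~H. Wong,
  Diagonal forms of incidence matrices associated with $t$-uniform hypergraphs,
  \emph{European J. Combin.} \textbf{35} (2014), 490--508.

\end{thebibliography}
\end{document}
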